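\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\girth}{\mathrm{girth}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unit}{\mathbf{e}}

\title{Tight Bounds for Scattering Partitions of General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the scattering partition problem, the input is an $n$-vertex graph with edge lengths, a scale $\Delta>0$, and a parameter $\sigma\ge 1$. The vertices must be split into connected clusters of diameter at most $\Delta$ so that no shortest path of length at most $\Delta/\sigma$ meets more than $\tau$ clusters, with $\tau$ as small as possible. Filtser \cite{Fil24} showed that $\tau=O(\log^2 n)$ suffices for $\sigma=1$, and conjectured that the right answer is $\Theta(\log n)$ when shortest paths are unique. We prove both directions of this conjecture. We also show that the answer is $\Theta(\log n/\log\sigma)$ whenever $(\log n)^{\Omega(1)}\le\sigma\le n$. The lower bounds build on the high-girth expander argument that Chandrasekaran, Chekuri, Chen, and Zhu \cite{CCCZ26} gave for Steiner Point Removal. The upper bound follows from a Poisson-type tail estimate for clustering by exponential shifts.
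\end{abstract}

\section{Introduction}\label{section:intro}

A scattering partition divides a graph into small connected pieces in such a way that every short shortest path visits only a few of them. We begin with the definitions. Let $G=(V,E)$ be a connected undirected graph with positive edge lengths $\ell:E\to\R_+$, and let $\dist$ be its shortest path metric. The parts of a partition of $V$ are called \emph{clusters}. The \emph{weak diameter} of a cluster $C$ is $\max_{u,v\in C}\dist(u,v)$, and its \emph{strong diameter} is the same maximum with distances measured in the induced subgraph $G[C]$. For $\sigma\ge 1$ and $\Delta>0$, a partition is \emph{$(\sigma,\tau,\Delta)$-scattering} if
\begin{enumerate}
\item every cluster induces a connected subgraph and has weak diameter at most $\Delta$, and
\item every shortest path of length at most $\Delta/\sigma$ meets at most $\tau$ clusters.
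\end{enumerate}
The graph is \emph{$(\sigma,\tau)$-scatterable} if it has such a partition for every $\Delta>0$. We write $\tau^*(n,\sigma)$ for the least $\tau$ such that every graph with at most $n$ vertices and with a unique shortest path between each pair of vertices is $(\sigma,\tau)$-scatterable.

Filtser \cite{Fil24} introduced scattering partitions as a counterpart to the sparse partitions of Jia, Lin, Noubir, Rajaraman, and Sundaram \cite{JLNRS05}, in which balls take the place of shortest paths. He proved that if all induced subgraphs of a graph are $(\sigma,\tau)$-scatterable, then Steiner Point Removal (SPR) can be solved on it with stretch $O(\sigma^3\tau^3)$. This reduction led to constant stretch in series-parallel graphs \cite{HL22}, and a relaxed form of it led to constant stretch in minor-free graphs \cite{CCLMST24}.

For general graphs, Filtser constructed sparse partitions with strong diameter guarantees, which show that every graph is $(O(\log n),O(\log n))$-scatterable. Cutting a path into $O(\log n)$ pieces then gives $\tau^*(n,1)=O(\log^2 n)$. In the concluding section of \cite{Fil24}, he conjectured that every $n$-vertex graph with unique shortest paths is $(1,O(\log n))$-scatterable, and that this bound is tight.

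Standard random partitions make a fixed path of length $\Delta$ meet $O(\log n)$ clusters in expectation. The difficulty lies in handling all shortest paths at once. Kamma, Krauthgamer, and Nguyen \cite{KKN15} gave a random partition in which the count exceeds $t\log n$ with probability $e^{-\Omega(t)}$, so a union bound again gives $O(\log^2 n)$. Chang, Dani, Hayes, and Pettie \cite{CDHP20}, who studied distances in the graph of clusters, avoid the extra logarithm for distances that exceed the cluster diameter by a logarithmic factor. As for lower bounds, Chen and Tan \cite{CT24} showed that SPR with $k$ terminals requires stretch $\Omega(\sqrt{\log k/\log\log k})$, and Chandrasekaran, Chekuri, Chen, and Zhu \cite{CCCZ26} raised this to $\Omega(\sqrt{\log k})$. Used as a black box in Filtser's reduction, the latter result yields only $\sigma\tau=\Omega(\log^{1/6}n)$. We prove the conjecture.

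\begin{theorem}\label{theorem:main}
$\tau^*(n,1)=\Theta(\log n)$.
\end{theorem}

Theorem~\ref{theorem:main} is the case $\sigma=1$ of the next two theorems.

\begin{theorem}\label{theorem:lower}
There is a constant $c>0$ such that for all $n\ge 2$ and $\sigma\ge 1$,
\[
\tau^*(n,\sigma)\ge c\cdot\max\left\{\frac{\log n}{\sigma},\ \frac{\log n}{\log(2\sigma\log n)}\right\}.
\]
This holds already for graphs of maximum degree at most $14$.
\end{theorem}

\begin{theorem}\label{theorem:upper}
Let $(G,\ell)$ have $n\ge 2$ vertices, let $\Delta>0$, and let $\cP$ be a family of at most $n^2$ paths in $G$, each with length in $(0,\Delta]$. A randomized polynomial-time algorithm finds, with probability at least $1/2$, a partition into clusters of strong diameter at most $\Delta$ in which every $P\in\cP$ meets at most
\[
\left\lceil \frac{36\ln(4n)}{\ln\left(e\Delta/\ell(P)\right)}\right\rceil
\]
clusters. In particular, $\tau^*(n,\sigma)\le\lceil 36\ln(4n)/\ln(e\sigma)\rceil$ for every $\sigma\ge 1$.
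\end{theorem}

The two bounds match for constant $\sigma$. They also give
\[
\tau^*(n,\sigma)=\Theta\left(\frac{\log n}{\log\sigma}\right)\qquad\text{for }(\log n)^{\eps}\le\sigma\le n
\]
and every fixed $\eps>0$. Thus, restricting attention to paths that are shorter by a polylogarithmic factor saves only a factor of order $\log\log n$, and a constant $\tau$ requires $\sigma=n^{\Omega(1)}$. Among the pairs $(\sigma,\tau)$ with $\tau\ge\tau^*(n,\sigma)$, the least value of $\sigma\tau$ is $\Theta(\log n)$ and the least value of $\max\{\sigma,\tau\}$ is $\Theta(\log n/\log\log n)$. When $\sigma$ is unbounded but $(\log n)^{o(1)}$, our bounds do not match; they differ by a factor $O(\log\log n)$.

The lower bounds follow the plan of \cite{CCCZ26}, which refines that of \cite{CT24}: find a short path in a high-girth expander that changes cluster many times, and use the girth to exclude every competing route. For the bound $\Omega(\log n/\sigma)$, their counting argument carries over with little change. The other bound cannot come from the average behavior of a path, since random partitions make a typical path meet only $O(1+\log n/\sigma)$ clusters. We instead place a copy of the expander at every point of a high-dimensional grid. The cubical Sperner lemma locates a few nearby copies that hold large pieces of many different clusters. Expansion lets us steer one short walk through all these pieces, and the girth certifies that this walk is a shortest path. The use of Sperner's lemma against low-diameter decompositions goes back to Linial and Saks \cite{LS93}. Joining copies of an expander by matchings, and representing each copy by a popular label, are ideas that Schwartz and Tur \cite{ST21} used for $0$-Extension.

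Section~\ref{section:tightness} proves Theorem~\ref{theorem:upper}. The algorithm is the exponential shift clustering of Miller, Peng, and Xu \cite{MPX13}, and our contribution is its analysis along a path. The winning shifted distance is a Lipschitz function on the path, so it has few approximate shapes. For each shape, meeting many clusters forces a near tie among many independent exponential variables, which is unlikely.

\section{Preliminaries}\label{section:prelim}

We use $\log$ for the binary logarithm and $\ln$ for the natural one. All graphs are simple. For a walk $P$, we write $|P|$ for its number of edges and $\ell(P)$ for its length. A walk is \emph{non-backtracking} if it never traverses the same edge twice in a row. A non-backtracking walk that repeats a vertex contains a cycle. We let $\girth(G)$ be the least number of edges in a cycle of $G$, and $\delta(S)$ the set of edges with exactly one end in $S$.

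The following choice of lengths makes shortest paths unique. Number the edges as $e_1,e_2,\ldots$ and set $\ell(e_j):=1-2^{-j}$. We call these \emph{near-unit lengths}.

\begin{proposition}\label{proposition:near-unit}
Let $G$ be a connected graph with near-unit lengths. Then,
\begin{enumerate}
\item every path $P$ satisfies $|P|-1<\ell(P)\le|P|$,
\item shortest paths in $G$ are unique, and
\item every non-backtracking walk $P$ with $|P|<\girth(G)/2$ is a shortest path.
\end{enumerate}
\end{proposition}
\begin{proof}
If $J$ is the set of indices of the edges of a path $P$, then $\ell(P)=|P|-\sum_{j\in J}2^{-j}$, and the sum lies in $[0,1)$. This gives the first part. It also shows that $\ell(P)$ determines $J$, which gives the second part.

The walk $P$ in the third part is too short to contain a cycle, so it is a path. If $Q$ is another path with the same ends, then $P$ and $Q$ together contain a cycle. Hence $|Q|\ge\girth(G)-|P|>|P|$, and so $\ell(Q)>|Q|-1\ge|P|\ge\ell(P)$.
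\end{proof}

Let $\unit_1,\ldots,\unit_d$ be the standard basis of $\R^d$. A \emph{chain} in the grid $\{0,\ldots,m\}^d$ is a sequence of grid points $x^0,\ldots,x^d$ such that $x^j=x^{j-1}+\unit_{\pi(j)}$ for all $j\in[d]$, where $\pi$ is a permutation of $[d]$. We use Kuhn's cubical Sperner lemma.

\begin{lemma}[\cite{Kuh60}]\label{lemma:kuhn}
Let $m,d\ge 1$. Let $\lambda:\{0,\ldots,m\}^d\to\{0,1\}^d$ satisfy $\lambda_i(x)=0$ whenever $x_i=0$, and $\lambda_i(x)=1$ whenever $x_i=m$. Then there is a chain $x^0,\ldots,x^d$ on which the number of leading zeros of $\lambda$ takes all the values $0,\ldots,d$. In particular, $\lambda(x^0),\ldots,\lambda(x^d)$ are distinct.
\end{lemma}

\section{The Instances}\label{section:instance}

Both of our instances are built from Ramanujan graphs.

\begin{lemma}[\cite{LPS88}]\label{lemma:expander}
For every integer $g\ge 3$, there is a graph $G_0=(V_0,E_0)$ on $k\le 2^{13g}$ vertices such that
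\begin{enumerate}
\item $G_0$ is $14$-regular,
\item $|\delta(S)|\ge 3\min\{|S|,k-|S|\}$ for every $S\subseteq V_0$, and
\item $\girth(G_0)\ge g$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a prime $q\equiv 1\pmod 4$ with $13^g<q\le 2\cdot 13^g$ \cite{Bre32}. The graph $X^{13,q}$ of Lubotzky, Phillips, and Sarnak is $14$-regular, has at most $q^3\le 2^{13g}$ vertices, has girth at least $2\log_{13}q\ge g$, and has second largest adjacency eigenvalue at most $2\sqrt{13}$. The eigenvalue bound gives $|\delta(S)|\ge(14-2\sqrt{13})\,|S|\,(k-|S|)/k$, which implies the second property.
\end{proof}

We orient $G_0$ along an Euler tour, so that every vertex has $7$ incoming and $7$ outgoing edges. Each edge receives only one direction, so every directed walk is non-backtracking.

\paragraph{The first instance.} Given an integer $\Delta\ge 1$, take the graph $G_0$ of Lemma~\ref{lemma:expander} for $g:=2\Delta+2$, with near-unit lengths.

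\paragraph{The second instance.} Given an integer $d\ge 1$ and a real number $\sigma\ge 1$, set
\[
\rho:=\frac{1}{8d},\qquad h:=22\lceil\log(8d)\rceil,\qquad L:=d(2h+1),\qquad \Delta:=\lceil\sigma L\rceil,\qquad m:=\Delta+1.
\]
Take the graph $G_0$ of Lemma~\ref{lemma:expander} for $g:=2L+1$, and let $M$ be a maximal matching in it. Each of the $7k$ edges of $G_0$ shares a vertex with an edge of $M$, and an edge of $M$ shares a vertex with at most $27$ edges, including itself. Thus $|M|\ge 7k/27\ge k/4$. Since $k\ge g\ge 4d$, we can split $M$ into sets $M_1,\ldots,M_d$, each of size at least $\lfloor k/(4d)\rfloor\ge\rho k$.

The instance is the undirected graph $G_1$ on the vertex set $V_0\times\{0,\ldots,m\}^d$ with the following edges. For every edge of $G_0$, directed from $u$ to $v$, and every grid point $x$:
\begin{itemize}
\item if the edge is not in $M$, we join $(u,x)$ to $(v,x)$;
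\item if the edge is in $M_i$ and $x_i<m$, we join $(u,x)$ to $(v,x+\unit_i)$.
\end{itemize}
We give $G_1$ near-unit lengths. The set $V_0\times\{x\}$ is the \emph{cloud} of $x$, and the map $(v,x)\mapsto v$ is the \emph{projection}. A walk in $G_1$ is \emph{forward} if it projects to a directed walk in $G_0$.

\section{Properties of the instances}\label{section:properties}

We start with the first instance. Given a partition, we say that an edge is \emph{crossing} if its ends lie in different clusters. The girth prevents a short path from returning to a cluster that it has left.

\begin{lemma}\label{lemma:no-return}
Let $\cC$ partition the first instance into connected clusters of weak diameter at most $\Delta$. Then every cluster induces a tree. Moreover, a path that has at most $\Delta$ edges, $s$ of which are crossing, meets exactly $s+1$ clusters.
\end{lemma}
\begin{proof}
For $u\in V_0$, let $N_u$ be the set of vertices joined to $u$ by a path with at most $\Delta$ edges. The graph $G_0[N_u]$ is a tree, because an edge outside its breadth-first search tree would close a cycle with at most $2\Delta+1<g$ edges. Let $C$ be the cluster of $u$. Since $\Delta$ is an integer, Proposition~\ref{proposition:near-unit} shows that a path of length at most $\Delta$ has at most $\Delta$ edges. Therefore $C\subseteq N_u$, and the connected graph $G_0[C]$ is a tree.

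Now let $P$ be a path with $|P|\le\Delta$, and let $u,v\in C$ be vertices of $P$. The part of $P$ between $u$ and $v$ lies in the tree $G_0[N_u]$, and so does the $u$--$v$ path in $G_0[C]$. These two paths must coincide. Thus each cluster occupies a set of consecutive vertices of $P$, and every crossing edge of $P$ leads to a new cluster.
\end{proof}

The next lemma is the counting step of \cite{CCCZ26}, carried out with directed walks.

\begin{lemma}\label{lemma:many-crossings}
Let $\cC$ be as in Lemma~\ref{lemma:no-return}. For every integer $r\ge 0$, there is a directed walk in $G_0$ with $r$ edges, at least $6r/7$ of which are crossing.
\end{lemma}
\begin{proof}
We may assume $r\ge 1$. By Lemma~\ref{lemma:no-return}, the non-crossing edges form a forest, so at least $6k$ of the $7k$ edges are crossing. There are $7^rk$ directed walks with $r$ edges. For each edge $e$ and each $i\in[r]$, exactly $7^{r-1}$ of them have $e$ as their $i$th edge. The average number of crossing edges on a walk is therefore at least
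\[
\frac{6k\cdot r\cdot 7^{r-1}}{7^rk}=\frac{6r}{7}.\qedhere
\]
\end{proof}

The rest of this section concerns the second instance. We first show that $G_0$ still expands when we may use only directed walks that avoid $M$.

\begin{lemma}\label{lemma:spread}
The graph $G_0-M$ is connected. Moreover, if $S,W\subseteq V_0$ satisfy $|S|\ge\rho k/2$ and $|W|\ge\rho k$, then at least $\rho k/2$ vertices of $W$ can be reached from $S$ by directed walks in $G_0-M$ with at most $h$ edges.
\end{lemma}
\begin{proof}
Let $U\subseteq V_0$ and $\mu:=\min\{|U|,k-|U|\}$. Since in-degrees equal out-degrees, exactly half of the edges of $\delta(U)$ are directed out of $U$. By Lemma~\ref{lemma:expander}, these are at least $3\mu/2$ edges. At most $\mu$ of them belong to the matching $M$, and each vertex is the head of at most $7$ of them. Hence
\begin{equation}\label{eq:growth}
U\text{ has at least }\mu/14\text{ out-neighbors outside }U\text{ in }G_0-M.
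\end{equation}
In particular, $G_0-M$ is connected.

Let $b:=\lceil\log(1/\rho)\rceil$, so that $h=22b$. Let $S_j$ be the set of vertices reachable from $S$ by directed walks in $G_0-M$ with at most $j$ edges. By \eqref{eq:growth}, we have $|S_{j+1}|\ge\frac{15}{14}|S_j|$ as long as $|S_j|\le k/2$. Since $(15/14)^{11}\ge 2$ and $2^b|S|\ge k/2$, it follows that $|S_{11b}|\ge k/2$. From then on, \eqref{eq:growth} gives $k-|S_{j+1}|\le\frac{13}{14}(k-|S_j|)$. Since $(13/14)^{11}\le 1/2$, we obtain $k-|S_h|\le 2^{-b}k/2\le\rho k/2$. Thus $|S_h\cap W|\ge\rho k/2$.
\end{proof}

Although the grid is full of short cycles, $G_1$ inherits the girth of $G_0$.

\begin{proposition}\label{proposition:girth}
The graph $G_1$ is connected and has maximum degree at most $14$. Every forward walk in $G_1$ with at most $L$ edges is a shortest path.
\end{proposition}
\begin{proof}
Each cloud induces a copy of the connected graph $G_0-M$, and the clouds of adjacent grid points are joined by an edge. So $G_1$ is connected.

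The projection maps distinct edges at a vertex $(v,x)$ to distinct edges at $v$. This bounds the degree. It also shows that a cycle in $G_1$ projects to a closed non-backtracking walk in $G_0$ with the same number of edges, so $\girth(G_1)\ge g=2L+1$. A forward walk is non-backtracking because its projection is. The last statement now follows from Proposition~\ref{proposition:near-unit}.
\end{proof}

We next show that large pieces of many different clusters must lie close together. Here the clusters need not be connected.

\begin{lemma}\label{lemma:targets}
Let $\cC$ partition $G_1$ into clusters of weak diameter at most $\Delta$. Then there are grid points $x^0,\ldots,x^d$ and sets $W_0,\ldots,W_d\subseteq V_0$ such that
\begin{enumerate}
\item $x^j-x^{j-1}\in\{0,\unit_1,\ldots,\unit_d\}$ for every $j\in[d]$,
\item $|W_j|\ge\rho k$ for every $j$, and
\item no cluster meets $W_j\times\{x^j\}$ for two different indices $j$.
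\end{enumerate}
\end{lemma}
\begin{proof}
Call a cluster \emph{heavy at $x$} if it contains at least $\rho k$ vertices of the cloud of $x$.

\medskip
\noindent\underline{\textsl{Case (a):}} No cluster is heavy at some grid point $x$. Set $x^j:=x$ for all $j$. We form disjoint groups of clusters one after another, adding unused clusters to the current group until it covers at least $\rho k$ vertices of the cloud of $x$. A finished group covers fewer than $2\rho k$ such vertices. Since $2\rho(d+1)\le 1$, we can finish $d+1$ groups. Their intersections with the cloud are the required sets $W_j\times\{x\}$.

\medskip
\noindent\underline{\textsl{Case (b):}} Every grid point $x$ has a heavy cluster. Fix one and call it $C(x)$. Define $\lambda_i(x):=1$ if $C(x)$ meets the cloud of some $y$ with $y_i=m$, and $\lambda_i(x):=0$ otherwise. If $x_i=m$, then $\lambda_i(x)=1$. If $x_i=0$ and $y_i=m$, then every path between the clouds of $x$ and $y$ has at least $m$ edges, and hence has length greater than $m-1=\Delta$. So $x_i=0$ implies $\lambda_i(x)=0$.

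Lemma~\ref{lemma:kuhn} gives a chain $x^0,\ldots,x^d$ with distinct vectors $\lambda(x^j)$. The vector $\lambda(x)$ depends only on the cluster $C(x)$, so the clusters $C(x^0),\ldots,C(x^d)$ are distinct. We take $W_j:=\{v\in V_0:(v,x^j)\in C(x^j)\}$.
\end{proof}

Finally, expansion lets a single forward walk visit all of these pieces.

\begin{lemma}\label{lemma:thread}
Let $x^0,\ldots,x^d$ and $W_0,\ldots,W_d$ be as in Lemma~\ref{lemma:targets}. Then some forward walk with at most $L$ edges meets every set $W_j\times\{x^j\}$.
\end{lemma}
\begin{proof}
Let $R_j$ be the set of $v\in W_j$ such that some forward walk with at most $j(2h+1)$ edges meets each of $W_0\times\{x^0\},\ldots,W_j\times\{x^j\}$ and ends at $(v,x^j)$. We show by induction that $|R_j|\ge\rho k/2$. The case $j=d$ proves the lemma.

We have $R_0=W_0$, so let $j\ge 1$. A directed walk in $G_0-M$ gives a forward walk inside each cloud. If $x^j=x^{j-1}$, then Lemma~\ref{lemma:spread} with $S=R_{j-1}$ and $W=W_j$ completes the step.

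Otherwise, $x^j=x^{j-1}+\unit_i$ for some $i$. Apply Lemma~\ref{lemma:spread} with $S=R_{j-1}$ and with $W$ the set of tails of the edges of $M_i$. It shows that, with at most $h$ further edges, our walks reach at least $\rho k/2$ of these tails in the cloud of $x^{j-1}$. Since $M_i$ is a matching, one more edge takes them to at least $\rho k/2$ distinct vertices in the cloud of $x^j$. By Lemma~\ref{lemma:spread} again, at most $h$ further edges take them to at least $\rho k/2$ vertices of $W_j\times\{x^j\}$. In total we added at most $2h+1$ edges to each walk.
\end{proof}

\section{Proof of the Lower Bound}\label{section:proof}

Both instances have maximum degree at most $14$, and both have unique shortest paths by Proposition~\ref{proposition:near-unit}. Theorem~\ref{theorem:lower} is therefore a consequence of the next two lemmas.

\begin{lemma}\label{lemma:lower-one}
For all $n\ge 2$ and $\sigma\ge 1$, we have $\tau^*(n,\sigma)\ge\frac{\log n}{104\,\sigma}$.
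\end{lemma}
\begin{proof}
Since $\tau^*(n,\sigma)\ge 1$, we may assume $\log n\ge 104$. Set $\Delta:=\lfloor(\log n)/26\rfloor-1$, so that $\Delta\ge(\log n)/52$. The first instance has at most $2^{26(\Delta+1)}\le n$ vertices. Consider any partition of it into connected clusters of weak diameter at most $\Delta$.

Let $r:=\lfloor\Delta/\sigma\rfloor$, and let $P$ be the walk given by Lemma~\ref{lemma:many-crossings}. It is non-backtracking and $r\le\Delta<g/2$. By Proposition~\ref{proposition:near-unit}, it is a shortest path of length at most $r\le\Delta/\sigma$. By Lemma~\ref{lemma:no-return}, the number of clusters that it meets is at least
\[
1+\frac{6r}{7}\ge\frac{6(r+1)}{7}\ge\frac{6\Delta}{7\sigma}\ge\frac{\log n}{104\,\sigma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:lower-two}
There is a constant $c_0\ge 1$ such that $\tau^*(n,\sigma)\ge\frac{\log n}{c_0\log(2\sigma\log n)}$ for all $n\ge 2$ and $\sigma\ge 1$.
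\end{lemma}
\begin{proof}
The second instance has $k(m+1)^d\le 2^{13(2L+1)}(\sigma L+3)^d$ vertices, and $L=O(d\log(2d))$. So there is an absolute constant $c_0\ge 1$ with
\begin{equation}\label{eq:size}
\log|V(G_1)|\le c_0\,d\log(2\sigma d).
\end{equation}
Set $d:=\left\lfloor\frac{\log n}{c_0\log(2\sigma\log n)}\right\rfloor$. It suffices to prove $\tau^*(n,\sigma)\ge d+1$, and we may assume $d\ge 1$. Since $d\le\log n$, inequality \eqref{eq:size} shows that $G_1$ has at most $n$ vertices.

Consider any partition of $G_1$ into clusters of weak diameter at most $\Delta$. By Lemmas~\ref{lemma:targets} and~\ref{lemma:thread}, some forward walk with at most $L$ edges meets at least $d+1$ clusters. By Proposition~\ref{proposition:girth}, this walk is a shortest path. Its length is at most $L\le\Delta/\sigma$.
\end{proof}

\begin{remark}
Lemma~\ref{lemma:lower-one} is a direct adaptation of \cite{CCCZ26}. In Lemma~\ref{lemma:lower-two}, the grid alone would suffice if ties between shortest paths were allowed. However, the $d!$ chains of a unit cube have the same ends, so at most one of them remains a shortest path once ties are broken. The expander supplies unique shortest paths above every chain.
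\end{remark}

\section{Tightness of the instances}\label{section:tightness}

We now prove Theorem~\ref{theorem:upper}. Let $(G=(V,E),\ell)$ be any connected graph on $n$ vertices. The clustering of \cite{MPX13} draws independent exponential random variables $X_z$ of mean $1$, one for each $z\in V$. Define
\[
F(v):=\max_{z\in V}\big(X_z-\dist(z,v)\big).
\]
With probability one, every $v$ has a unique maximizer $z$, which we call its \emph{center}. Vertices with the same center form a cluster. By the triangle inequality,
\begin{equation}\label{eq:lipschitz}
|F(u)-F(v)|\le\dist(u,v)\qquad\text{for all }u,v\in V.
\end{equation}

The next two facts are known, and we include their short proofs.

\begin{proposition}[\cite{MPX13}]\label{proposition:diameter}
Every cluster has strong diameter at most $2\max_z X_z$.
\end{proposition}
\begin{proof}
Let $z$ be the center of $v$. Then $X_z-\dist(z,v)\ge X_v\ge 0$, so $\dist(z,v)\le X_z$. If $w$ lies on a shortest $z$--$v$ path, then \eqref{eq:lipschitz} gives $X_z-\dist(z,w)=F(v)+\dist(w,v)\ge F(w)$, so $z$ is also the center of $w$. Thus each vertex of the cluster is joined to $z$ inside the cluster by a path of length at most $X_z$.
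\end{proof}

\begin{proposition}[\cite{MPVX15}]\label{proposition:near-tie}
Fix real numbers $(\theta_z)_{z\in V}$, a real number $\gamma>0$, and an integer $t\ge 1$. The probability that more than $t$ of the numbers $X_z-\theta_z$ lie within $\gamma$ of their maximum is at most $\gamma^t$.
\end{proposition}
\begin{proof}
We may assume $t<n$. For a set $S\subseteq V$ of size $t$, let $Y_S:=\max_{z\notin S}(X_z-\theta_z)$. Let $\cE_S$ be the event that $X_z-\theta_z>Y_S$ for all $z\in S$, and let $\cE'_S$ be the event that $X_z-\theta_z\in(Y_S,Y_S+\gamma]$ for all $z\in S$. For every real $y$, we have $\Pr[y<X_z\le y+\gamma]\le\gamma\Pr[X_z>y]$. Conditioning on the variables outside $S$ therefore gives $\Pr[\cE'_S]\le\gamma^t\Pr[\cE_S]$.

Almost surely the numbers $X_z-\theta_z$ are distinct. The event in the statement then implies $\cE'_S$, where $S$ indexes the $t$ largest of them. The events $\cE_S$ are disjoint, so $\sum_S\Pr[\cE'_S]\le\gamma^t$.
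\end{proof}

The usual application of Proposition~\ref{proposition:near-tie} encloses a path $P$ in a ball, lets $\theta_z$ be the distance from $z$ to the center of the ball, and takes $\gamma$ proportional to $\ell(P)$. We try $3^t$ choices of the offsets $\theta_z$ instead, and in return we can make $\gamma$ smaller by a factor of $t$.

\begin{lemma}\label{lemma:tail}
For every path $P$ of positive length and every integer $t\ge 1$,
\[
\Pr[P\text{ meets more than }t\text{ clusters}]\le\left(\frac{6\,\ell(P)}{t}\right)^t.
\]
\end{lemma}
\begin{proof}
Let $\eps:=\ell(P)/t$, and let $p$ be the first vertex of $P$. For a vertex $v$ of $P$, let $s(v)$ be the length of the part of $P$ from $p$ to $v$. Fix an index $i(v)\in\{0,\ldots,t\}$ with $|s(v)-i(v)\eps|\le\eps/2$.

A \emph{shape} is a sequence of integers $a=(a_0,\ldots,a_t)$ with $a_0=0$ and $|a_i-a_{i-1}|\le 1$ for all $i\in[t]$. There are $3^t$ shapes. For a shape $a$, a vertex $v$ of $P$, and $z\in V$, define
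\[
A^a(v):=\eps\left(a_{i(v)}-\tfrac12\right)
\qquad\text{and}\qquad
\theta^a_z:=\min_{w\in V(P)}\big(A^a(w)+\dist(z,w)\big).
\]
These numbers do not depend on the random variables. We first show that some shape describes $F$ along $P$.

\begin{claim}\label{claim:shape}
For every outcome of the random variables, there is a shape $a$ such that
\begin{equation}\label{eq:sandwich}
A^a(v)\le F(v)-F(p)\le A^a(v)+2\eps\qquad\text{for every vertex }v\text{ of }P.
\end{equation}
\end{claim}
\begin{proof}
This is the classical discretization of Lipschitz functions \cite{KT59}. Define $\phi:[0,\ell(P)]\to\R$ by setting $\phi(s(v)):=F(v)-F(p)$ and interpolating linearly. By \eqref{eq:lipschitz}, the function $\phi$ is $1$-Lipschitz, and $\phi(0)=0$. Hence $a_i:=\lfloor\phi(i\eps)/\eps\rfloor$ defines a shape. For a vertex $v$ with $i(v)=i$, we have $\eps a_i\le\phi(i\eps)\le\eps a_i+\eps$ and $|\phi(s(v))-\phi(i\eps)|\le\eps/2$. Together these give \eqref{eq:sandwich}.
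\end{proof}

For this shape, all the centers that appear on $P$ are nearly tied, even if they appear at distant places on $P$.

\begin{claim}\label{claim:tie}
Suppose that $a$ satisfies \eqref{eq:sandwich}. If $z$ is the center of some vertex of $P$, then
\[
X_z-\theta^a_z\ge\max_{y\in V}\big(X_y-\theta^a_y\big)-2\eps.
\]
\end{claim}
\begin{proof}
For every $y\in V$ and every vertex $w$ of $P$,
\[
X_y\le F(w)+\dist(y,w)\le F(p)+2\eps+A^a(w)+\dist(y,w).
\]
Minimizing over $w$ gives $X_y-\theta^a_y\le F(p)+2\eps$. On the other hand, if $z$ is the center of the vertex $v$ of $P$, then
\[
X_z=F(v)+\dist(z,v)\ge F(p)+A^a(v)+\dist(z,v)\ge F(p)+\theta^a_z.\qedhere
\]
\end{proof}

Suppose that $P$ meets more than $t$ clusters. By Claims~\ref{claim:shape} and~\ref{claim:tie}, there is a shape $a$ for which more than $t$ of the numbers $X_z-\theta^a_z$ lie within $2\eps$ of their maximum. For each fixed shape, this has probability at most $(2\eps)^t$ by Proposition~\ref{proposition:near-tie}. Summing over the shapes gives the bound $3^t(2\eps)^t=(6\,\ell(P)/t)^t$.
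\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:upper}]
Let $B:=\ln(4n)$. Rescale the lengths so that $\Delta=2B$, and run the clustering above. We have $\Pr[\max_zX_z>B]\le ne^{-B}=1/4$. Outside this event, all clusters have strong diameter at most $\Delta$ by Proposition~\ref{proposition:diameter}.

Fix $P\in\cP$. Let $\beta:=\ln(e\Delta/\ell(P))\ge 1$ and $t:=\lceil 36B/\beta\rceil$. Then $\ell(P)=2Be^{1-\beta}$. Using $\beta\le e^{\beta/2}$, we get
\[
\frac{6\,\ell(P)}{t}\le\frac{e}{3}\,\beta e^{-\beta}\le e^{-\beta/2}.
\]
By Lemma~\ref{lemma:tail}, the path $P$ meets more than $t$ clusters with probability at most $e^{-\beta t/2}\le e^{-18B}=(4n)^{-18}$. The total probability of failure is at most $1/4+n^2(4n)^{-18}<1/2$.

For the last statement, suppose that shortest paths are unique, and let $\cP$ consist of all shortest paths with length in $(0,\Delta]$. There are at most $n^2$ of them. A cluster of strong diameter at most $\Delta$ is connected and has weak diameter at most $\Delta$. A path in $\cP$ of length at most $\Delta/\sigma$ has $\beta\ge\ln(e\sigma)$. The partition is therefore $(\sigma,\lceil 36\ln(4n)/\ln(e\sigma)\rceil,\Delta)$-scattering for all $\sigma\ge 1$ simultaneously.
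\end{proof}

\begin{remark}
Uniqueness is used only to bound the number of shortest paths. In an arbitrary graph, Theorem~\ref{theorem:upper} still applies to one chosen shortest path for each pair of vertices. We do not determine whether $O(\log n)$ clusters suffice for all shortest paths when there are ties, a case that Filtser's conjecture excludes.
\end{remark}

\paragraph{AI Disclosure.} This manuscript, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Bre32}
R.~Breusch.
Zur Verallgemeinerung des Bertrandschen Postulates, da\ss{} zwischen $x$ und $2x$ stets Primzahlen liegen.
\emph{Mathematische Zeitschrift}, 34:505--526, 1932.

\bibitem{CCCZ26}
K.~Chandrasekaran, C.~Chekuri, Q.~Chen, and W.~Zhu.
Improved lower bound for Steiner point removal.
arXiv:2610.00177, 2026.

\bibitem{CCLMST24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
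Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more.
In \emph{SODA}, pages 5300--5331, 2024.

\bibitem{CDHP20}
Y.-J. Chang, V.~Dani, T.~P. Hayes, and S.~Pettie.
The energy complexity of BFS in radio networks.
In \emph{PODC}, 2020.

\bibitem{CT24}
Y.~Chen and Z.~Tan.
An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal.
In \emph{SODA}, pages 694--698, 2024.

\bibitem{Fil24}
A.~Filtser.
Scattering and sparse partitions, and their applications.
\emph{ACM Transactions on Algorithms}, 20(4), 2024. Preliminary version in \emph{ICALP}, 2020.

\bibitem{HL22}
D.~E. Hershkowitz and J.~Li.
$O(1)$ Steiner point removal in series-parallel graphs.
In \emph{ESA}, 2022.

\bibitem{JLNRS05}
L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman, and R.~Sundaram.
Universal approximations for TSP, Steiner tree, and set cover.
In \emph{STOC}, 2005.

\bibitem{KKN15}
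L.~Kamma, R.~Krauthgamer, and H.~L. Nguyen.
Cutting corners cheaply, or how to remove Steiner points.
\emph{SIAM Journal on Computing}, 44(4):975--995, 2015.

\bibitem{KT59}
A.~N. Kolmogorov and V.~M. Tikhomirov.
$\eps$-entropy and $\eps$-capacity of sets in function spaces.
\emph{Uspekhi Matematicheskikh Nauk}, 14(2):3--86, 1959.

\bibitem{Kuh60}
H.~W. Kuhn.
Some combinatorial lemmas in topology.
\emph{IBM Journal of Research and Development}, 4(5):518--524, 1960.

\bibitem{LS93}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4):441--454, 1993.

\bibitem{LPS88}
A.~Lubotzky, R.~Phillips, and P.~Sarnak.
Ramanujan graphs.
\emph{Combinatorica}, 8(3):261--277, 1988.

\bibitem{MPVX15}
G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu.
Improved parallel algorithms for spanners and hopsets.
In \emph{SPAA}, 2015.

\bibitem{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu.
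Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013.

\bibitem{ST21}
R.~Schwartz and N.~Tur.
The metric relaxation for $0$-Extension admits an $\Omega(\log^{2/3}k)$ gap.
In \emph{STOC}, 2021.

\end{thebibliography}

\end{document}
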